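# Codes for one burst of deletions, one edit, or one substring edit, without the log log n term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the redundancy needed to correct a burst of at most $t$ deletions in a $q$-ary word of length $n$. It is $\log n+t\log q$, up to an additive error $O(\min\{\log(t\log^*q),\,t^2\})$ with an absolute constant. We also correct one deletion, insertion or substitution with redundancy $\log n+O(\log q)$, and one $k$-substring edit with redundancy $\log n+O_{q,k}((\log^*n)^5)$. The best previous bounds for the last two problems had a $\log\log n$ term.

## 1. Results

Let $\Sigma=\{0,\dots,q-1\}$ with $q\ge2$. Logarithms are binary, and $\log^*$ is the iterated logarithm. The *redundancy* of a code $\mathcal C\subseteq\Sigma^n$ is $\log(q^n/|\mathcal C|)$. A *factor* of a word is a string of consecutive symbols. A *burst of at most $t$ deletions* removes a factor of length at most $t$. A *$k$-substring edit* replaces a factor of length at most $k$ by any word of length at most $k$.

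### Previous results

**Bursts.** The differential VT codes of Nguyen, Cai and Siegel [1], like Tenengolts' codes [2], correct one deletion or insertion with redundancy $\log n+\log q$. For bursts of at most $t$ deletions, [1] obtains $\log n+3\log\log n+O(\log q)$ when $t=2$, and $\log n+O(t^2\log\log n+t\log q)$ in general.

For fixed $q$ and $t$, Song, Cai and Quek [3] obtained $\log n+(8+o(1))\log\log n$. Sun, Lu, Zhang and Ge [4] obtained $\log n+O_{q,t}(1)$ for bursts of exactly $t$ deletions. Ye and Ge [5] recently obtained $\log n+O_{q,t}(1)$ for bursts of at most $t$ deletions, treating $q$ and $t$ as constants. For $q=2$ and growing $t$, Bitar et al. [6] obtained $\log n+O(t\log^2(t\log n))$.

**One edit.** For one deletion, insertion or substitution, Levenshtein [7] obtained $\log n+O(1)$ when $q=2$. For $q>2$, the best known bounds have the form $\log n+O_q(\log\log n)$; see Gabrys, Guruswami, Ribeiro and Wu [8] and the survey in [5].

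**One substring edit.** The best known bound is $\log n+(8+o(1))\log\log n$, due to Ye and Ge [5], who improved on Li et al. [9]. They ask whether the second term can be made constant.

### New results

**Theorem 1.** Let $t\ge2$ and $n\ge3t$. The least redundancy $r$ of a code in $\Sigma^n$ correcting a burst of at most $t$ deletions satisfies
$$\log n+t\log q-3\;\le\; r\;\le\;\log n+t\log q+O\big(\min\{\log(t\log^*q),\;t^2\}\big).$$
Moreover, messages of length $n$ can be encoded systematically with redundancy $\log n+(2t+2)\log q+O(\log(t\log q))$. Encoding and decoding take time polynomial in $n$ and $\log q$. All implied constants are absolute.

The lower bound is known [10, 11]; the matching upper bound is new. For each $t$, the largest code therefore has size $\Theta_t(q^{n-t}/n)$ uniformly in $q$. This extends the bound $q^{n-1}/n$ of [1] to every burst length, up to a factor depending only on $t$. For $t=2$ the optimal redundancy is $\log n+2\log q+O(1)$. For $q=2$ it is $\log n+t+O(\log t)$, however $t$ grows with $n$.

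**Theorem 2.** There are codes in $\Sigma^n$ correcting one deletion, insertion or substitution with redundancy $\log n+O(\log q)$. The implied constant is absolute.

**Theorem 3.** There are codes in $\Sigma^n$ correcting one $k$-substring edit with redundancy $\log n+O_{q,k}\big((\log^*n)^5\big)$.

With $k=2$, Theorem 3 also improves the bound $\log n+O(\log\log n)$ of [8] for one deletion or one adjacent transposition.

Theorem 3 does not reach the constant asked for in [5], and we claim no efficient encoder for it. For a single deletion alone, the bound of [1, 2] is within about one bit of optimal, and we do not improve it.

### Sources of the method

Applying a VT sum to content-defined markers comes from [12, 6, 8, 9, 5]. Our markers are chosen by the deterministic coin tossing of Cole and Vishkin [13]. This is the idea of locally consistent parsing, and it resembles Krieger's marker lemma in symbolic dynamics. Graph colourings are used as checks in [14, 5]. The monotonicity argument in Section 4.3 extends that of [2].

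## 2. Tools

Two distinct words of length $n$ are *confusable* if the channel can turn them into the same word. A *check* is a function on $\Sigma^n$, and its *cost* is the logarithm of the number of its values. Suppose checks of total cost $c$ separate all confusable pairs in a set $\mathcal X$. Then their largest common fibre in $\mathcal X$ is a code of size at least $2^{-c}|\mathcal X|$.

We write $x[i,j]=x_i\cdots x_j$. We often use the fact that a graph of maximum degree $\Delta$ has a proper colouring with $\Delta+1$ colours.

**Window checks.** This device is standard. Given $L$, the *windows* are the intervals $((h-1)L,(h+1)L]\cap[1,n]$ for $h\in\mathbb Z$. The windows with $h$ even partition $[1,n]$, and so do those with $h$ odd. Every interval of length at most $L$ lies in a window.

Colour the possible contents of each window with elements of $\mathbb Z_C$. The *window check* consists of the sum of the colours over the even windows and the sum over the odd windows. Its cost is at most $2\log C$. It separates two words that agree outside some window and have different colours on that window.

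For a finite set of labelled integers, its *list modulo $R$* is the sequence of pairs (element mod $R$, label), taken in increasing order of the elements.

**Lemma 4.** Suppose $z$ belongs to two labelled sets and has different labels in them. If the labelled sets agree on $(-\infty,z-R]$, or agree on $[z+R,\infty)$, then their lists modulo $R$ differ.

*Proof.* In the first case, delete the common entries coming from $(-\infty,z-R]$. In each remaining list, the first entry with the residue of $z$ comes from $z$ itself. These two entries differ. The second case is symmetric. ∎

Let $D$ be a power of two. A position $i$ of a word $x$ is *aperiodic* (at scale $D$) if the factor $x[i,i+2D-1]$ exists and has no period at most $D$.

**Lemma 5.** Over an alphabet of size $q$, there are an integer $\kappa=O(\log^*(qD))$ and a polynomial-time rule selecting some aperiodic positions, called *$D$-marks*, such that:

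- (a) distinct marks are at distance at least $D$;
- (b) every aperiodic position is at distance less than $2D$ from a mark;
- (c) whether $i$ is a mark depends only on $x[i-\kappa D,i+\kappa D]$, where $x$ is padded with blanks.

*Proof.* We use the following result of [13]. On a disjoint union of directed paths properly coloured with $C$ colours, a maximal independent set can be chosen by an efficient deterministic rule in which each vertex inspects only the colours within $O(\log^*C)$ steps.

Colour each aperiodic position $i$ by the word $x[i,i+2D-1]$. Two such positions at distance $d\le D$ have different colours, since otherwise that word has period $d$.

Let $S_0$ be the set of aperiodic positions. Suppose the points of $S_e$ are at least $2^e$ apart, where $2^e<D$. Join two of them if their distance is less than $2^{e+1}$. This gives a properly coloured union of paths, directed from left to right. Let $S_{e+1}$ be the chosen maximal independent set. Its points are at least $2^{e+1}$ apart, and every point of $S_e$ is within $2^{e+1}$ of one of them.

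Take $S_{\log D}$ as the set of marks. Properties (a)–(c) follow from $\sum_{e<\log D}2^{e+1}<2D$ and $\log^*(q^{2D})=O(\log^*(qD))$. ∎

Next consider sequences of *items*. Each item has a mass in $\{1,\dots,P\}$ and is marked or unmarked. For a sequence $X$, let $M(X)$ be its total mass and $N(X)$ its number of marked items. Put
$$V(X)=\sum_{\text{marked items}}(\text{total mass of the preceding items}).$$

**Lemma 6.** Let $X=UAWBZ$ and $X'=UA'WB'Z$. Suppose the marked items in each sequence are at least $T$ apart, and each of $A,A',B,B'$ has at most $\ell$ items, where $\ell\ge T$. Put $E=\lceil 8P\ell^2/T\rceil$, and suppose that $M(X)\equiv M(X')$ and $N(X)\equiv N(X')$ modulo $E+1$.

- (a) Then $M(X)=M(X')$, $N(X)=N(X')$ and $|V(X)-V(X')|\le E(|W|+1)$.
- (b) Suppose also that $V(X)=V(X')$ and $0<|M(A)-M(A')|\le T/2$. Then either $|W|\le3E$, or both $N(A)=N(A')$ and $N(W)\le E$.

*Proof.* Each of $A,A',B,B'$ has mass at most $P\ell$ and at most $2\ell/T$ marks. Hence the congruences are equalities, and $0\le V(AB),V(A'B')\le E$.

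Put $\delta=M(A)-M(A')$ and $\nu=N(A)-N(A')=N(B')-N(B)$. The contributions involving $U$ or $Z$ cancel, leaving
$$V(X)-V(X')=\delta N(W)-\nu M(W)+V(AB)-V(A'B').$$
Since $|\delta|+P|\nu|\le E$, this proves (a).

For (b), if $\nu=0$ the identity gives $N(W)\le E$. If $\nu\ne0$ it gives
$$|W|\le M(W)\le E+\tfrac T2\big(|W|/T+1\big),$$
so $|W|\le2E+T\le3E$. ∎

## 3. Errors that change the mass

Give each letter a mass in $\{1,\dots,P\}$. Two distinct words of equal length form a *$K$-pair* if
$$x=u\,a\,w\,b\,v,\qquad x'=u\,a'\,w\,b'\,v,\qquad |a|,|a'|,|b|,|b'|\le K,\tag{1}$$
where either $w$ is empty, or $a$ and $a'$ have different total masses. If $i$ and $i'$ are the first and last positions where two words differ, their *core* is the unordered pair $\{x[i,i'],x'[i,i']\}$.

We may assume that the core of a $K$-pair is $\{awb,a'wb'\}$. To see this, suppose that $w=ew_1$ for a letter $e$, and that $ae=c\tilde a$ and $a'e=c\tilde a'$ begin with the same letter $c$. Replace $(u,a,a',w)$ by $(uc,\tilde a,\tilde a',w_1)$. This *sliding* step shortens $w$ and preserves the four short lengths and the mass difference. The same step works at the right end. If $w$ becomes empty, trim the common prefix and suffix.

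For a set $\mathcal P$ of $K$-pairs, call $f'$ a *partner* of $f$ if $\{f,f'\}$ is the core of a pair in $\mathcal P$. A partner is determined by $|a|$, $|b|$, $a'$ and $b'$. Thus the number of partners of a word is always at most
$$(K+1)^3q^{2K}.\tag{2}$$

**Proposition 7.** Let $\mathcal P$ be a set of $K$-pairs in $\Sigma^n$ for which every word has at most $\beta$ partners, where $\beta\ge1$. Then all pairs in $\mathcal P$ are separated by a check of cost
$$\log n+O\big(\log(2\beta PK\log^*q)\big).$$
If partners can be listed in time polynomial in $n,\beta,P,K,\log q$, then there is a check computable in such time, with $\log q$ in place of $\log^*q$ in the cost.

*Proof.* Take a power of two $D$ with $2PK\le D<4PK$. Take $\kappa\ge4$ from Lemma 5 and put $\rho=\kappa D$. Call a quantity *small* if it is bounded by a fixed polynomial in $\rho$.

*Locating the error.* Regard the symbols of a word as items, marked at the $D$-marks. For a pair (1), let $U$ be $u$ without its last $\rho$ symbols, and let $Z$ be $v$ without its first $\rho$ symbols. Let $W$ be $w$ without $\rho$ symbols at each end. Any of these may be empty. By Lemma 5(c), this gives a decomposition as in Lemma 6, with $T=D$ and $\ell=3\rho$.

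Use as checks $M$ and $N$ modulo $E+1$, and $V$ modulo $E(n+1)+1$. Their total cost is $\log n+O(\log\rho)$. Suppose they agree on $x$ and $x'$. By Lemma 6(a), $V$ agrees exactly. Lemma 6(b) applies whenever $W$ is nonempty, so we obtain:

1. The interval $I=[i-\rho,i'+\rho]$ contains the same small number of marks in both words. The marks outside $I$ coincide.
2. Either $i'-i$ is small, or $N(A)=N(A')$ and $N(B)=N(B')$.

*Both ends of the core are near marks.* Suppose $i\ge2D$. The factors of length $2D$ ending at $i$ in $x$ and $x'$ differ only in their last symbol. They cannot have respective periods $d,d'\le D$. This is clear if $d=d'$. Otherwise $d+d'<2D$, and we would get
$$x_i=x_{i-d}=x_{i-d-d'}=x_{i-d'}=x'_i.$$
By Lemma 5(b), one of the words has a mark in $[i-4D,i]$. By facts 1 and 2, *both* words then have a mark at small distance from $i$. The same holds at $i'$, unless $i'$ is within $2D$ of the right end. Fix a small integer $R$ exceeding these distance bounds and the bound in fact 1.

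*Colouring.* Number the marks of a word from left to right. Cut the word into *chunks* just before each mark whose number is $0$ modulo $2R$. Form a second partition using the marks numbered $R$ modulo $2R$. By fact 1, one of the partitions uses no mark in $I$. In that partition, $x$ and $x'$ have the same cuts and differ in exactly one chunk.

Call a position of a word $f$ *special* if it is within $R+2D$ of an end of $f$ or of an aperiodic position of $f$. A chunk contains at most $2R$ marks. By Lemma 5(b), it has at most $S$ special positions, for some small $S$. In the two differing chunks, $i$ and $i'$ are both special. Indeed, a nearby mark is aperiodic in the chunk unless its factor of length $2D$ fails to lie inside the chunk, and in that case an end is near.

Form a graph on the words of length at most $n$ that have at most $S$ special positions. Join two words of equal length if their core is that of a pair in $\mathcal P$ and their first and last differences are special in both words. The maximum degree is at most $\Delta=\beta S^2$. Colour the graph properly with $\mathbb Z_{\Delta+1}$, and add as checks the sums of the chunk colours in the two partitions. These separate $x$ from $x'$ at cost $O(\log(\beta\rho))$, which proves the first claim.

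*Efficient colouring.* Label the special positions of $f$ by their symbols, and take their list modulo $R+4D+1$. By Lemma 4, applied at the first difference, adjacent words have different lists. Encode the list injectively in $L$ bits, where $L$ is polynomial in $\rho\log q$. Read these bits as a polynomial $\phi_f$ of degree less than $L$ over a prime field of size between $L\Delta$ and $2L\Delta$.

Following Linial [15], let $\alpha$ be the first field element at which $\phi_f$ differs from the polynomials of all neighbours of $f$. It exists because at most $(L-1)\Delta$ elements fail. Colour $f$ by $(\alpha,\phi_f(\alpha))$. This colouring is proper, has at most $4L^2\Delta^2$ colours, and is computable in polynomial time. ∎

**Confusable words have the form (1).** Suppose $x$ and $x'$ are confusable under a $k$-substring edit. Each is then obtained from a common word by one such edit. If the two replaced factors do not overlap, we get (1) with $|a|,|a'|,|b|,|b'|\le k$. If they overlap, or if one edit changes nothing, then $x$ and $x'$ differ by a single $2k$-substring edit, and we take $w,b,b'$ empty. In all cases,
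$$\text{(1) holds with }K=2k\text{ and }a\ne a'.\tag{3}$$

**Proof of Theorem 2.** Give the letter $c$ mass $c+1$, and apply (3) with $k=1$. Either $w$ is empty, or $a$ and $a'$ are distinct words of length at most one and so have different masses. Hence all confusable pairs are $2$-pairs. Proposition 7, with $P=q$ and the bound (2), gives cost $\log n+O(\log q)$. ∎

## 4. Proof of Theorem 1

In this section all masses are 1. After exchanging their names if necessary, confusable words satisfy
$$x=u\,a\,w\,v,\qquad x'=u\,w\,b\,v,\qquad |a|=|b|=s\in[1,t].\tag{4}$$

### 4.1 The lower bound

We recall the argument of [10, 11]. Let $e(x)=|\{h:x_h\ne x_{h+t}\}|$. Deleting $t$ consecutive symbols from $x$ gives exactly $1+e(x)$ distinct words $y$. Each has $e(y)\le e(x)$, because one symbol is removed from each residue class modulo $t$.

For uniform $y\in\Sigma^{n-t}$, the variable $e(y)$ is binomial with parameters $n-2t$ and $1-1/q$. Therefore
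$$|\mathcal C|\le\sum_{y\in\Sigma^{n-t}}\frac1{1+e(y)}\le\frac{q^{n-t}}{(n-2t+1)(1-1/q)}\le\frac{6q^{n-t}}n .$$

### 4.2 The error term $O(\log(t\log^*q))$, and the encoder

Use the $t$ *row sums* $\sum_{h\equiv c\ (\mathrm{mod}\ t)}x_h \bmod q$ as checks. They cost $t\log q$, and they determine any $t$ consecutive symbols from the remaining symbols.

Let $\mathcal P$ be the set of confusable pairs with equal row sums. These are $t$-pairs. Sliding preserves the form (4), and it cannot make $w$ empty, since the row sums would then force $x=x'$. So every core has the form $\{aw,wb\}$ with equal row sums.

Given one word of the core, the value of $s$, and which of the two forms that word has, the other word is determined. Thus $\beta\le2t$. Proposition 7 gives total cost $\log n+t\log q+O(\log(t\log^*q))$.

For the encoder, let $H(x)$ consist of the row sums and the efficient check, written in base $q$. Encode $x$ as $x\,0^t\,1\,H(x)$. This has the stated redundancy.

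The decoder learns the burst length $s$ from the received length. If $s\ge1$, it reads position $n+t+1-s$. This symbol is 1 exactly when the burst lies wholly before the separating 1. If the symbol is 0, then $x$ is intact. If it is 1, then $H(x)$ is intact, and the first $n-s$ received symbols are $x$ with $s$ consecutive symbols deleted. The decoder tries each location, fills in the missing symbols from the row sums, and tests $H$.

### 4.3 The error term $O(t^2)$

Define the *signature* of $x$ by
$$\sigma(x)_h=\big(\operatorname{sgn}(x_{h+d}-x_h)\big)_{1\le d\le t},$$
where $x_h=0$ for $h>n$. For a pair (4), the signatures are equal or form a $2t$-pair over an alphabet of size $3^t$. By Proposition 7 and (2), a check of cost $\log n+O(t^2)$ lets us assume $\sigma(x)=\sigma(x')=\sigma$. The remaining checks may therefore depend on $\sigma$.

We use the Fine–Wilf theorem: a word of length at least $d+d'$ with periods $d$ and $d'$ has period $\gcd(d,d')$.

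A *run* is a maximal interval of length at least $5t$ on which $\sigma$ has a period at most $t$. By Fine–Wilf, distinct runs share fewer than $2t$ positions. Number the runs from left to right, and extend each by $t$ positions to the right. Extended runs whose numbers have the same parity are then disjoint.

On a run of least period $\pi$, the sequence $\operatorname{sgn}(x_{h+\pi}-x_h)$ is determined by $\sigma$ and has period $\pi$. Replace its zeros by $+1$, and continue it periodically over the extended run. Call the result $\epsilon_h$.

Choose vectors $c_1,\dots,c_n\in\{\pm1,\pm2\}^t$ such that:

- on each odd-numbered extended run, the first coordinate of $c_h$ has that run's sign $\epsilon_h$;
- on each even-numbered extended run, the second coordinate of $c_h$ has that run's sign $\epsilon_h$;
- any $t$ consecutive vectors are linearly independent.

A greedy choice works, because at each step the permitted vectors contain a product of $t$ two-element sets and so span $\mathbb R^t$. Add the check $\sum_hx_hc_h \bmod 14tq$, of cost $t\log q+O(t\log t)$.

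Put $p=|u|$, $p'=n-|v|$ and $d_h=x'_h-x_h$.

*Case $|w|\ge6t$.* By (4) and the equality of the signatures, $\sigma$ has period $s$ on $(p,p'-t]$. This interval lies in a run, whose least period $\pi$ divides $s$ by Fine–Wilf. The extended run contains $(p,p']$. For $p<h\le p'-s$ we have
$$d_h=x_{h+s}-x_h,\qquad d_{h+s}=x'_{h+s}-x'_h.$$
Hence $d_h$ and $d_{h+s}$ have the same sign. For $p<h\le p+s$, the number $d_h$ is a sum of differences with step $\pi$ inside the run, so $\epsilon_hd_h\ge0$. It follows that $\epsilon_hd_h\ge0$ on all of $(p,p']$.

In each residue class modulo $s$, the sum of the $d_h$ telescopes to a difference of two symbols. Thus $0<\sum|d_h|<tq$. One coordinate of $\sum d_hc_h$ therefore lies in $(0,2tq)$, and the check separates $x$ from $x'$.

*Case $|w|<6t$.* Now $p'-p<7t$. If the check agrees, then $\sum d_hc_h=0$ exactly. By linear independence, either word is determined on $(p,p']$ by the other word on that interval, together with $p$, $p'$, $s$ and the order of the pair. So in a window with $L=7t$, each content conflicts with only $O(t^3)$ others. A window check of cost $O(\log t)$ separates the remaining pairs.

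The total cost is $\log n+t\log q+O(t^2)$. This proves Theorem 1. ∎

## 5. Proof of Theorem 3

Put $K=2k$. In this section an *edit* is a $K$-substring edit, constants may depend on $q$ and $k$, and $n$ is sufficiently large.

The new difficulty is that an edit such as $0^a10^b\to0^{a+1}10^{b-1}$ changes no count of short factors. Lemma 8 supplies a mass that does change, except in rare surroundings. We then locate the error at $O(\log^*n)$ successively finer scales. Each scale also isolates the rare places where the next finer scale would fail.

### 5.1 Weights that detect an edit

Let $\tau=K+1$ and $\mu=0^\tau1^\tau$.

**Lemma 8.** There is a constant $P$ with the following property. For every $F\ge2\tau$, the positions of words can be given weights in $\mathbb Z_P$, each depending only on the padded word within distance $F$, such that the following holds. Suppose an edit turns $x$ into $y\ne x$, and every length-$F$ factor of $x$ meeting the replaced factor contains $\mu$. Then $x$ and $y$ have different total weights.

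*Proof.* Let $d(h)$ be the distance from $h$ back to the last start of $\mu$ at or before $h$, or to position 1 if there is none. Give position $h$ the weight
$$\big(1,\ [x_h=1],\ [\mu\text{ starts at }h],\ [01^\tau\text{ starts at }h],\ [d(h)<F]\,x_hq^{d(h)}\big),$$
where brackets denote indicators. Reduce the coordinates modulo five distinct primes exceeding $q^K$. Let $P$ be the product of these primes, so that the weights lie in a group isomorphic to $\mathbb Z_P$.

If $|x|\ne|y|$, the first coordinate changes. Otherwise let $J$ be the smallest interval containing all differences, so $|J|\le K$.

Suppose $\mu$ occurs at the same positions in $x$ and $y$. No occurrence contains the last position of $J$, so none starts in $J$. Thus $d(h)$ is the same in both words and takes consecutive values on $J$. By hypothesis these values are below $F$. The fifth coordinate changes by a power of $q$ times a nonzero integer of absolute value less than $q^K$, and this is nonzero modulo the prime.

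If the number of occurrences of $\mu$ changes, it changes by at most 2, and the third coordinate detects this.

Otherwise one occurrence is lost and another is gained, and both meet $J$. The rest of the argument is symmetric in $x$ and $y$. So say that $\mu$ starts at $i$ in $x$ but not in $y$, and at $i+e$ in $y$ but not in $x$, where $e\ge1$.

*If $e\le\tau$,* then $x$ has ones and $y$ has zeros on $[i+\tau,i+\tau+e)$. This forces $J\subseteq[i+e,i+2\tau)$, and there the two occurrences show that the words have no other differences. The second coordinate changes by $e\le K$.

*If $e>\tau$,* then $J$ contains $i+2\tau-1$ and $i+e$. For $e<2\tau$ this is because the words differ at both positions, and for $e\ge2\tau$ it is because $J$ meets both occurrences. So in both words, $J$ is immediately preceded by a factor $0^\tau1^\alpha$ starting at $i$, with $1\le\alpha<\tau$, and is followed by a 0. An occurrence of $01^\tau$ meeting $J$ can therefore start only at $i+\tau-1$. It is present in $x$ and absent in $y$. The fourth coordinate changes by 1. ∎

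### 5.2 Scales and bad words

Choose $\kappa=\Theta(\log^*n)$ so that Lemma 5 holds for all alphabets of size at most $q^{2n}$ and all scales at most $n$. Put $\Lambda=C\kappa^4$, where $C$ is a large integer constant fixed in Step 1 below.

Define $F_{m+1}>F_m>\dots>F_1$ as follows. Start from $F_{m+1}=n$. Let $F_j$ be the least power of two that is at least $(\log F_{j+1})^2$, and continue as long as the terms are at least $\Lambda^2$. Then $m=O(\log^*n)$ and $\log F_1<\Lambda$. Put
$$D_j=F_j^8,\quad \lambda_{j+1}=D_j^2\quad(1\le j\le m),\qquad D_{m+1}=n,\qquad\lambda_1=1.$$
For large $n$, all the $F_j$ are large and $10\lambda_j\le F_j$.

A *repetition* is a word having a period at most half its length. We define bad and suspect words recursively. No word is *1-bad*. A word of length $2\lambda_j$ is *$j$-suspect* if at most two edits turn it into a word with a $j$-bad factor. A word of length $\lambda_{j+1}$ is *$(j+1)$-bad* if it contains one of the following:

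- (B1) a factor of length $F_j$ that does not contain $\mu$;
- (B2) a repetition of length at least $F_j$;
- (B3) at least $D_j$ occurrences of $j$-suspect words.

A position is $j$-bad or $j$-suspect if such a factor starts there.

**Lemma 9.** At least half of the words in $\Sigma^n$ have no $(m+1)$-bad position.

*Proof.* We show by induction that the fraction of $j$-suspect words is at most $1/(10D_j)$. This is trivial for $j=1$. Assume it for $j$, and take a uniform word of length $\lambda=\lambda_{j+1}=F_j^{16}$.

Event (B1) has probability at most $\lambda(1-q^{-2\tau})^{\lfloor F_j/2\tau\rfloor}$. Event (B2) has probability at most $\lambda^3q^{-F_j/2}$.

For (B3), split the starting positions into $2\lambda_j$ residue classes. Some class must contain at least $\theta=D_j/(2\lambda_j)\ge F_j$ suspect positions. Within a class the indicators are independent, and their sum has mean at most $\theta/6$. By the Chernoff bound, (B3) has probability at most $2\lambda_j2^{-\theta}$.

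Hence the fraction of $(j+1)$-bad words is at most $2^{-cF_j}$, for a constant $c>0$. A suspect word is specified by two edits and a word containing a bad factor. So the fraction of $(j+1)$-suspect words is $O(\lambda^3)2^{-cF_j}$. This is at most $1/(10D_{j+1})$, because $F_j\ge(\log F_{j+1})^2$. Finally, $n2^{-cF_m}\le1/2$. ∎

From now on, $x$ and $x'$ denote confusable words of length $n$, written as in (3). Put
$$y=ua'wbv,\qquad p=|u|,\qquad p'=n-|v|.$$
Thus $x\to y\to x'$ by two edits, and $x$ and $x'$ agree outside $(p,p']$.

A bad factor of one word, enlarged to include any edited part it meets, corresponds to a factor of the other word of length at most $\lambda_j+4K$. Extending this factor to length $2\lambda_j$ gives:

**(S)** If $h$ is $j$-bad in $x$ or in $x'$, then each of $x$ and $x'$ has a $j$-suspect position within $F_j$ of $h$.

### 5.3 The checks

Fix a level $1\le j\le m$, and write $F=F_j$ and $D=D_j$.

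**Blocks.** The *zone* of a word is the set of positions within $30F$ of a $j$-suspect position. Cut the word into *pieces*, the maximal intervals lying inside or outside the zone. Treat each piece as a separate word. Cut it before each of its $F$-marks if it is in the zone, and before each of its $D$-marks otherwise. The resulting factors are the *blocks*.

Any five consecutive blocks have total length at least $F$. Indeed, they include either a whole zone piece or a block that is neither first nor last in its piece.

Give each block the mass in $\{1,\dots,P\}$ that is congruent to the total weight of its positions. The weights are those of Lemma 8, computed in the whole word.

An edit changes weights and zone membership only within distance $32F$ of itself. This region meets $O(1)$ blocks. By Lemma 5(a) and (c), only $O(\kappa)$ further cuts on each side can change. So an edit replaces at most $c_1\kappa$ consecutive blocks, covering this region, by at most $c_1\kappa$ blocks, for a constant $c_1$. All other blocks and masses are unchanged.

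Let $T$ be the least power of two that is at least $2c_1\kappa P$. An edit then changes the total mass by at most $T/2$.

Now regard each block as a single letter, and mark the $T$-marks of the sequence of blocks. This gives a sequence of items, whose statistics we call $M_j,N_j,V_j$. An edit changes $O(\kappa^2)$ consecutive items.

Apply this to the edits $y\to x$ and $y\to x'$. The item sequences of $x$ and $x'$ have the form $UAWBZ$ and $UA'WB'Z$ of Lemma 6, with
$$\ell=O(\kappa^2),\qquad E=O(\kappa^3).$$
If the two changed ranges overlap, take $W$ empty. Both $AWB$ and $A'WB'$ cover $(p,p']$. If $W$ is nonempty, it lies inside $w$, and
$$M(A)-M(A')=M_j(x)-M_j(y).\tag{5}$$
None of this requires the absence of bad factors.

**Grid lists.** Fix a prime $p_0>q^K$. Join two distinct words of $\Sigma^F$ if, for some $1\le s\le K$, the suffix of length $F-s$ of one is a prefix of the other. This graph has bounded degree. Let $\chi$ be a proper colouring of it with $O(1)$ colours.

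The *grid points* are the positions $zF\in[1,n-F]$ with $z$ an integer. Give $zF$ the label
$$\Big(\sum_{h\le zF}x_hq^h\bmod p_0,\ \ \chi\big(x[zF+1,zF+F]\big)\Big).$$
Let $G^0$ be the set of grid points within $F$ of a $j$-bad position. Let $G^1$ be the set of grid points in the zone, so that $G^0\subseteq G^1$. For each set, form the list modulo 100 of its labelled indices $z$. Regard the list entries as elements of a cyclic group of order $O(1)$.

**Repair values.** Colour the words of length at most $20F$ as follows. Words with no $j$-bad factor get colour 0. The others get nonzero colours, chosen so that distinct words within two edits of each other get different colours. This needs $O(F^2)$ colours.

Let $g_j$ be the resulting window check with $L=10F$, encoded as a nonnegative integer of size $O(F^4)$. The function $g_1$ is constant. Put $g_{m+1}=0$.

**The checks.** For each $1\le j\le m$ we use:

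- (C1) $M_j$ and $N_j$ modulo $E+1$, and $\sum_hx_hq^h$ modulo $p_0$.
- (C2) For each grid list, its length modulo $\Lambda+1$, and the sum of its entries in each residue class of list positions modulo $\Lambda$.
- (C3) $V_j+F_{j+1}^2\,g_{j+1}$ modulo $Q_j=\lceil\Lambda^3D_{j+1}/D_j\rceil$.

We also use:

- (C0) A window check with $L=\Lambda D_1$, in which distinct words within two edits of each other have different colours.

The product of the $Q_j$ telescopes and is at most $(2\Lambda^3)^mn$. Checks (C1) and (C2) cost $O(\Lambda)$ per level, and (C0) costs $O(\log(\Lambda D_1))=O(\Lambda)$. The total cost is
$$\log n+O(m\Lambda)=\log n+O\big((\log^*n)^5\big).$$

### 5.4 The checks separate confusable words

Suppose $x$ and $x'$ have no $(m+1)$-bad positions and agree on all checks. By Lemma 9, it suffices to derive a contradiction. We prove the following statement for $j=m,m-1,\dots,0$.

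**Statement $(I_j)$.**

- (i) $p'-p\le\Lambda D_{j+1}$.
- (ii) Neither word has a $(j+1)$-bad position within $F_{j+1}$ of $[p,p']$.
- (iii) $g_{j+1}(x)=g_{j+1}(x')$.

Statement $(I_m)$ is immediate. Assume $(I_j)$ for some $j\ge1$, and write $F=F_j$ and $D=D_j$.

**Step 1: few blocks lie between the edits.** Let $\Omega$ be the set of positions within $F_{j+1}/2$ of $[p,p']$. By (ii), every factor of length at most $D^2$ that meets $\Omega$ extends to a factor of length $D^2$ that is not $(j+1)$-bad. Hence, in either word:

- every factor of length $F$ meeting $\Omega$ contains $\mu$;
- no repetition of length between $F$ and $D^2$ meets $\Omega$;
- any $D^2/2$ consecutive positions of $\Omega$ include fewer than $D$ positions that are $j$-suspect.

We draw three consequences.

First, a block meeting $[p,p']$ has length at most $8D$, and at most $8F$ if it is in the zone. Otherwise it contains a factor of length $8D$ (respectively $8F$) inside $\Omega$. The middle position of this factor is aperiodic at the relevant scale. Lemma 5(b) then puts a cut inside the block, which is impossible.

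Second, any $8T$ consecutive blocks of $W$ include a marked one. Otherwise, by Lemma 5(b), some $2T$ consecutive blocks among them have period at most $T$ as a sequence. They contain a square (a sequence repeated twice) of at least $T\ge5$ blocks. This is a repetition of length between $F$ and $16TD\le D^2$, which is impossible.

Third, $|W|=O((p'-p)/D+D)$. To see this, note that the same bound holds for the number of suspect positions within $30F$ of $[p,p']$. Each accounts for $O(1)$ zone blocks and $O(1)$ blocks at the ends of pieces. All other blocks of $W$ have length at least $D$.

By (i) and $D^2\le D_{j+1}$, we get $|W|=O(\Lambda D_{j+1}/D)$. Lemma 6(a) and (C1) give $|V_j(x)-V_j(x')|<Q_j$. By (iii) and (C3), it follows that $V_j(x)=V_j(x')$.

If $W$ is nonempty, then (5) and Lemma 8 give $0<|M(A)-M(A')|\le T/2$. Lemma 6(b) and the second consequence now give
$$|W|\le\max\{3E,\ 8T(E+1)\}=O(\kappa^4).$$
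So in each word, $(p,p']$ is covered by $O(\kappa^4)$ blocks, with an implied constant independent of $C$. By the first consequence, we can fix $C$ so that:

- $p'-p\le\Lambda D$, which is part (i) of $(I_{j-1})$;
- in each word, at most $\Lambda$ points of $G^1$ lie within $40F$ of $[p,p']$.

Grid points farther than $40F$ from $[p,p']$ have the same labels in both words, and the same membership in $G^0$ and $G^1$. For labels to the right of $p'$, this uses (C1). Corresponding grid lists therefore differ only in a middle part of length at most $\Lambda$. By (C2), **the grid lists of $x$ equal those of $x'$**.

**Step 2: a nearby bad position forces the edits together.** We claim:

$(*)$ If either word has a $j$-bad position within $20F$ of $[p,p']$, then $p'-p\le5F$.

Suppose there is such a position and $p'-p>5F$. Call the grid points in $[p+F,p'-2F]$ *inner*. At least one exists.

Every inner point has different labels in $x$ and $x'$. If $|a|=|a'|$, the two prefixes differ only by the replacement of $a$ by $a'$, so the first components differ. If $|a|\ne|a'|$, the two factors of length $F$ lie inside $w$ and are shifted by some $s$ with $1\le s\le K$. They are distinct, because no repetition of length $F$ meets $\Omega$. So their $\chi$-colours differ.

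There are three cases.

1. *Either word has a $j$-bad position within $25F$ of $p$.* By (S), the first inner point belongs to $G^1$ in both words. The labelled sets $G^1$ agree at all points at least $100F$ to its left. By Lemma 4 their lists differ.

2. *Either word has a $j$-bad position within $25F$ of $p'$.* Apply the same argument to the last inner point and the points to its right.

3. *Neither of these holds.* Every $j$-bad factor starting in $[p-25F,p'+25F]$ then starts in $(p+25F,p'-25F)$ and lies inside $w$. It therefore occurs in both words, displaced by at most $K$. Take the first such factor in $x$, and the grid point nearest to its start. This point is inner and belongs to $G^0$ in both words. Any point of either set $G^0$ at least $100F$ to its left comes from a bad position before $p-25F$. Such a point belongs to both sets and has the same label in both. By Lemma 4 the lists of $G^0$ differ.

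Each case contradicts Step 1. This proves $(*)$.

**Step 3: parts (ii) and (iii) of $(I_{j-1})$.** Both are trivial for $j=1$, so let $j\ge2$.

Suppose $g_j(x)\ne g_j(x')$. Then some window meeting $(p,p']$ contains a $j$-bad factor in one of the words. By $(*)$, $p'-p\le5F$. Lemma 6(a) at level $j-1$ gives
$$|V_{j-1}(x)-V_{j-1}(x')|\le E(5F+1)<F^2.$$
So the values of $V_{j-1}+F^2g_j$ on $x$ and $x'$ differ by a nonzero integer of size $O(F^6)$. But $Q_{j-1}\ge D_j/D_{j-1}\ge F^7$. This contradicts (C3) at level $j-1$, and proves (iii).

Now suppose either word has a $j$-bad position within $F$ of $[p,p']$. By $(*)$, the bad factor and $(p,p']$ lie together in an interval of length at most $10F$, and hence in one window. The contents of this window in $x$ and $x'$ are distinct and within two edits of each other, and at least one has a $j$-bad factor. They therefore have different colours. This gives $g_j(x)\ne g_j(x')$, contrary to (iii). So (ii) holds.

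The induction is complete. By $(I_0)$ we have $p'-p\le\Lambda D_1$, so (C0) separates $x$ from $x'$. This contradiction proves Theorem 3. ∎
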